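# Maximal thermal stability of nanoparticle magnetic moments driven by rotating and other time-dependent magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly an applied field can slow down the thermal relaxation of a uniaxial nanoparticle. Applying a four-point maximum principle to the backward Fokker-Planck equation, we prove a bound on the relaxation law that holds for every amplitude and waveform of the field, every temperature, and every damping parameter $\lambda$. It shows that no field multiplies the activation barrier by more than $\sqrt{1+\lambda^{-2}}$. For a rotating field with a strong, rapidly modulated amplitude, we obtain without a small-angle approximation (i) the mean residence times, (ii) the induced magnetization, and (iii) a lower bound on the relaxation time. At weak damping such a field stabilizes the up and down states simultaneously and multiplies the barrier by more than $1/(7\lambda)$. The largest attainable factor is therefore of order $1/\lambda$ for $\lambda\to0$ and tends to one for $\lambda\to\infty$.

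## I. INTRODUCTION

The time during which a nanoparticle remembers the orientation of its magnetic moment is a basic characteristic of magnetic storage. In zero field it grows as $e^{a}$, where $a$ is the anisotropy barrier in units of $k_BT$ [1,2]. A field along the easy axis stabilizes one orientation only at the expense of the other. It is thus natural to ask what a time-dependent field can achieve.

Denisov, Lyutyy, Hänggi, and Trohidou [3] (see also Ref. [4]) considered a field rotating in the hard plane. Using an approximate treatment of small-angle precession, they concluded that this field magnetizes the system and always shortens the relaxation time. Later work covered rapid rotation at a small ratio of amplitude to frequency [5], and weak resonant fields, with simulations at larger amplitudes [6]. It showed that one of the two residence times can grow, while the relaxation time calculated in Ref. [5] still decreases. Fields have also been used to stabilize a switching trajectory [7] and, in the manner of Kapitza, to reorient the moment [8]. We know of no earlier bound on the relaxation time that is uniform over all fields, and of no prescribed field that raises both barriers.

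In this paper, we obtain both. Let $K_{\max}(\lambda)$ be the largest factor by which a uniform field can multiply the Arrhenius exponent of the relaxation time. Our main result is

$$
\max\Big\{1,\frac{1}{7\lambda}\Big\}\le K_{\max}(\lambda)\le\sqrt{1+\frac1{\lambda^{2}}}\qquad\text{for all }\lambda>0. \tag{1.1}
$$

Thus, at the level of the exponent, the rule of Ref. [3] that driving does not slow the relaxation holds for all fields in the overdamped limit. At weak damping it is violated by an unbounded factor once the amplitude of the rotating field is modulated.

We use three known ideas. A uniform field acts on the moment by Möbius transformations [9]. Relaxation rates can be bounded by a two-point maximum principle [10]. Fast driving can be averaged with the help of corrected test functions [11]. The new elements are a Möbius-invariant four-point version of the maximum principle and the mechanism of stabilization.

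Section II introduces the model and defines $K_{\max}$. The upper bound is proved in Sec. III. Section IV treats the modulated rotating field and proves the lower bound. Section V contains our conclusions, and the Appendix describes the moving coordinate system.

## II. DESCRIPTION OF THE MODEL

We adopt the model of Ref. [3] but allow the applied field $\mathbf B(t)$ to be any prescribed continuous function of time. Fields are measured in units of the anisotropy field $H_a$, and time in units of $1/\gamma H_a$. The unit vector $\mathbf m$ along the moment obeys the stochastic Landau-Lifshitz equation

$$
\dot{\mathbf m}=-\mathbf m\times(\mathbf H_{\rm tot}+\mathbf n)-\lambda\,\mathbf m\times(\mathbf m\times\mathbf H_{\rm tot}),\qquad \mathbf H_{\rm tot}=\mathbf B(t)+m_z\mathbf e_z, \tag{2.1}
$$

where $\mathbf n$ is the thermal white noise. The corresponding backward Fokker-Planck operator on the unit sphere is

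$$
L=D\nabla^2+\mathbf b\cdot\nabla,\qquad D=\frac{\lambda}{2a}, \tag{2.2}
$$

and $\mathbf b$ is the deterministic velocity in Eq. (2.1). In the stereographic coordinate $w=(m_x+im_y)/(1+m_z)$ the deterministic motion reads

$$
\dot w=(\lambda-i)\Big[\tfrac12\big(B_+-B_-w^2\big)-(B_z+m_z)w\Big],\qquad B_\pm=B_x\pm iB_y . \tag{2.3}
$$

The terms containing $\mathbf B$ form a quadratic polynomial in $w$, so they generate Möbius transformations.

Let $\Delta\mu(t)$ be the largest difference between the mean values of $m_z(t)$ for two initial states. Since $\Delta\mu(0)=2$, we define the relaxation time as the half-life of this memory, and set

$$
\tau=\sup\{t:\Delta\mu(t)\ge1\},\qquad K[\mathbf B]=\liminf_{a\to\infty}\frac{\ln\tau}{a},\qquad K_{\max}=\sup_{\mathbf B}K[\mathbf B]. \tag{2.4}
$$

In zero field $\tau\simeq\tau_0\ln2$ with $\tau_0=(2\lambda)^{-1}\sqrt{\pi/a}\,e^a$ [1,3], so that $K=1$.

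## III. FIELDS OF ARBITRARY WAVEFORM

### A. Cross-ratio of four moments

A strong field can change the distance between two moments arbitrarily fast, but it does not change the cross-ratio of four. For points $\mathbf m_1,\dots,\mathbf m_4$ we write

$$
w_{jl}=w_j-w_l,\qquad g_j=\tfrac12(1+|w_j|^2),\qquad d_{jl}=|\mathbf m_j-\mathbf m_l|=\frac{|w_{jl}|}{\sqrt{g_jg_l}},
$$

and introduce

$$
q=\frac{w_{13}w_{24}}{w_{14}w_{23}}=1+\frac{w_{12}w_{34}}{w_{14}w_{23}},\qquad y=|q|=\frac{d_{13}d_{24}}{d_{14}d_{23}},\qquad \delta=|1-q|,\qquad \chi=\ln y. \tag{3.1}
$$

In this subsection $0<y<1$, so the four points are distinct.

We first estimate the rate of change of $\chi$ when all four points move according to Eq. (2.3). The applied field does not contribute. The anisotropy term gives

$$
\frac{d}{dt}\ln w_{jl}=(\lambda-i)\Big[Q_{jl}-\frac{m_{zj}+m_{zl}}2\Big],\qquad
Q_{jl}=\frac{|w_j|^2-|w_l|^2}{4g_jg_l}\,\frac{w_j+w_l}{w_{jl}} .
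$$

Because $|w_j+w_l|^2\le4g_jg_l$, we have

$$
|Q_{jl}|^2=\frac{|w_j+w_l|^2}{4g_jg_l}\,{\rm Re}\,Q_{jl}\le{\rm Re}\,Q_{jl},
$$

that is, $|Q_{jl}-\frac12|\le\frac12$. Next, $d\ln q=(1-q)\,d\ln[q/(1-q)]$ and $q/(1-q)=-w_{13}w_{24}/(w_{12}w_{34})$. Hence

$$
\frac{d\ln q}{dt}=(\lambda-i)(1-q)(Q_{13}+Q_{24}-Q_{12}-Q_{34}).
$$

The last factor has modulus at most 2, and therefore

$$
\sum_j\mathbf b(\mathbf m_j)\cdot\nabla_j\chi\le2\delta\sqrt{1+\lambda^2}=4Da_*\delta,\qquad a_*=a\sqrt{1+\lambda^{-2}}. \tag{3.2}
$$

By continuity, this also holds when one of the points is the south pole.

The rest of Sec. III is invariant under rotations, so we may use any stereographic chart that contains the four points. The derivatives $\ell_j=\partial\ln q/\partial w_j$ are

$$
\ell_1=\frac{w_{34}}{w_{13}w_{14}},\quad \ell_2=-\frac{w_{34}}{w_{23}w_{24}},\quad \ell_3=\frac{w_{12}}{w_{13}w_{23}},\quad \ell_4=-\frac{w_{12}}{w_{14}w_{24}} .
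$$

They satisfy $\ell_1\ell_3w_{13}^2=\ell_2\ell_4w_{24}^2=q-1$. For $\kappa_j=|\nabla_j\chi|=g_j|\ell_j|$ we find

$$
\kappa_1\kappa_3=\frac{\delta}{d_{13}^2},\quad \kappa_2\kappa_4=\frac{\delta}{d_{24}^2},\quad \kappa_1\kappa_4=\frac{\delta}{y\,d_{14}^2},\quad \kappa_2\kappa_3=\frac{\delta}{y\,d_{23}^2}. \tag{3.3}
$$

The sum $S=\sum_j\kappa_j$ is at least $2\sqrt{\kappa_1\kappa_4}+2\sqrt{\kappa_2\kappa_3}$. Since $d_{jl}\le2$, it follows that

$$
yS^2\ge4\delta\big(d_{14}^{-1}+d_{23}^{-1}\big)^2\ge4\delta\ge4(1-y). \tag{3.4}
$$

Finally, $|\nabla_j\ln d_{jl}|=|\nabla_l\ln d_{jl}|\le1/d_{jl}$. By the triangle inequality, both $|\kappa_1-\kappa_3|$ and $|\kappa_2-\kappa_4|$ are at most $d_{14}^{-1}+d_{23}^{-1}$. Together with Eq. (3.4) this gives

$$
(\kappa_1-\kappa_3)^2+(\kappa_2-\kappa_4)^2\le\frac{yS^2}{2(1-y)} . \tag{3.5}
$$

### B. Comparison function

We put $A=a_*+3/2$ and define, for $0\le x\le1$,

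$$
f(x)=\frac x2e^{-Ax^2}+A\int_0^xe^{-A\xi^2}d\xi .
$$

Then $f'=[\frac12+A(1-x^2)]e^{-Ax^2}>0$, and

$$
f''=-xR(x^2)f',\qquad R(y)=2A+\frac{2A}{\frac12+A(1-y)} . \tag{3.6}
$$

In particular, $f$ is concave and $f(x)\ge xf(1)$. We also have

$$
\frac{f(x)}{xf'(x)}=\int_0^1d\xi\,\exp\int_\xi^1x^2\xi'R(x^2\xi'^2)\,d\xi' ,
$$

which increases with $x$ because $R$ does. Consequently,

$$
xf'(x)\ge\Lambda f(x),\qquad \frac1\Lambda=\frac{f(1)}{f'(1)}\le1+\sqrt{\pi A}\,e^A . \tag{3.7}
$$

### C. Four-point maximum principle

Fix a final time $t_0$, and let $u(\mathbf m,t)$ be the mean of $m_z(t_0)$ under the condition $\mathbf m(t_0-t)=\mathbf m$. This function solves $\partial_tu=Lu$, with the field taken at time $t_0-t$, and $u(\mathbf m,0)=m_z$. It is smooth in $\mathbf m$ and continuously differentiable in $t$. We write $u_j=u(\mathbf m_j,t)$, $u_{jl}=u_j-u_l$, and $x=\min\{\sqrt y,1\}$.

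We now prove that, for every $\epsilon>0$ and all configurations with $u_{13},u_{24}>0$,

$$
\sqrt{u_{13}u_{24}}<E(x,t)\equiv C(t)f(x)+\epsilon(1+t),\qquad C(t)=\frac{2e^{-D\Lambda t}}{f(1)} . \tag{3.8}
$$

At $t=0$ this is true, because $\sqrt{u_{13}u_{24}}\le\sqrt{d_{13}d_{24}}\le2x\le C(0)f(x)$.

Suppose that it fails later. Wherever the left side is at least $\epsilon$, the distances $d_{13}$ and $d_{24}$ are bounded away from zero and $x$ is continuous. By compactness, there is a first time at which equality holds for some configuration, and this configuration has $x>0$. We exclude the cases $x<1$ and $x=1$ in turn.

**The case $x<1$.** Regard $\psi=2\ln E$ as a function of $\chi=2\ln x$, and let $p=\partial_\chi\psi=Cxf'/E$. Concavity gives $0<p\le1$, and Eq. (3.6) gives

$$
\partial_\chi^2\psi=\tfrac12\,p\,(1-p-yR). \tag{3.9}
$$

At the point of equality, the function $\ln u_{13}+\ln u_{24}-\psi$ has a maximum with respect to the four points, and its time derivative is nonnegative. Its gradients vanish, so $\nabla_j\ln(u_{13}u_{24})=p\nabla_j\chi$. By Eq. (3.2), we then have

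$$
\partial_t\psi\le\partial_t\ln(u_{13}u_{24})\le D\,\Sigma,\qquad
\Sigma=\frac{\nabla^2u_1-\nabla^2u_3}{u_{13}}+\frac{\nabla^2u_2-\nabla^2u_4}{u_{24}}+4a_*\delta p . \tag{3.10}
$$

To bound the Laplacians, we displace the points along straight lines in the chart with the velocities

$$
\xi_j=\frac{\kappa_jc_j}{\ell_j},\qquad c_1=c_4=c,\qquad c_2=c_3=e^{i\phi}\bar c .
$$

The phase $\phi$ is free, and we add the second-derivative conditions for $c=1$ and $c=i$. For each $j$ the two velocities are orthogonal and have length $g_j$, so the second derivatives of $u$ add up to $\nabla^2u_j$. The first derivatives are

$$
\chi'={\rm Re}\sum_j\kappa_jc_j,\qquad (\ln u_{13})'=p\,{\rm Re}(\kappa_1c_1+\kappa_3c_3),\qquad (\ln u_{24})'=p\,{\rm Re}(\kappa_2c_2+\kappa_4c_4).
$$

In the second derivative

$$
\chi''={\rm Re}\Big[\Big(\frac{\xi_1-\xi_4}{w_{14}}\Big)^2+\Big(\frac{\xi_2-\xi_3}{w_{23}}\Big)^2-\Big(\frac{\xi_1-\xi_3}{w_{13}}\Big)^2-\Big(\frac{\xi_2-\xi_4}{w_{24}}\Big)^2\Big]
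$$

only the products $\xi_1\xi_3$ and $\xi_2\xi_4$ survive the sum over $c$. We obtain

$$
\Sigma\le p^2N+M\,\partial_\chi^2\psi+pG+4a_*\delta p,
$$

where

$$
\begin{aligned}
N&=|\kappa_1+\kappa_3e^{i\phi}|^2+|\kappa_4+\kappa_2e^{i\phi}|^2, &
M&=|\kappa_1+\kappa_4+(\kappa_2+\kappa_3)e^{i\phi}|^2,\\
G&=-4P\,{\rm Re}\,\frac{e^{i\phi}}{1-q}, & P&=\kappa_1\kappa_3+\kappa_2\kappa_4 .
\end{aligned}
$$

Note that $M/2\le N\le S^2$. Using $p\le1$, Eq. (3.9), and $4\delta\le yS^2$, we arrive at

$$
\frac\Sigma p\le N+G-\frac12yRM+a_*yS^2. \tag{3.11}
$$

The choice of $\phi$ now depends on $y$.

(i) If $A(1-y)\ge\frac12$, we take $\phi=0$. Then $M=S^2$ and $G\le-4P/(1+y)$, while $N-4P$ is the left side of Eq. (3.5). Therefore

$$
N+G\le\frac{yN+(N-4P)}{1+y}\le\frac{3-2y}{2(1-y^2)}\,yS^2 .
$$

For $y\le2/3$ this is at most $\frac32yS^2$. For $y\ge2/3$ the same bound follows from $N+G\le S^2$. Equations (3.11) and (3.4) then yield

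$$
\frac\Sigma p\le-\frac{A\,yS^2}{\frac12+A(1-y)}\le-\frac{4A(1-y)}{\frac12+A(1-y)}\le-2 .
$$

(ii) If $A(1-y)<\frac12$, then $y>2/3$ and $R>4A$. We take $e^{i\phi}=(1-q)/\delta$. Since $\cos\phi>0$, we have $M\ge S^2/2$. Equation (3.3) gives $G=-4(d_{13}^{-2}+d_{24}^{-2})\le-2$. Hence

$$
\frac\Sigma p\le S^2\big(1-\tfrac32y\big)-2\le-2 .
$$

In both situations, Eqs. (3.10) and (3.7) give $\partial_tE\le-DCxf'\le-D\Lambda Cf$. This contradicts $\partial_tE=-D\Lambda Cf+\epsilon$.

**The case $x=1$.** Let $\mathbf m_+$ and $\mathbf m_-$ be points at which $u$ is maximal and minimal. The configuration $(\mathbf m_+,\mathbf m_+,\mathbf m_-,\mathbf m_-)$ has $x=1$, and it gives the largest possible left side in Eq. (3.8). It must therefore also realize the equality, $u_+-u_-=E(1,t)$.

We split the two pairs as $w_{1,2}=w_+\pm\eta\xi_+$ and $w_{3,4}=w_-\pm\eta\xi_-$. Here $|\xi_\pm|=g_\pm$, and the phases are chosen so that $\xi_+\xi_-/(w_+-w_-)^2<0$. By Eq. (3.1),

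$$
x=1-\frac{2\eta^2}{d_{+-}^2}+O(\eta^4).
$$

Since $\nabla u$ vanishes at $\mathbf m_\pm$, the terms of order $\eta^2$ in $\sqrt{u_{13}u_{24}}\le E$ give $u_+''-u_-''\le-Cf'(1)$. The primes on $u_\pm$ denote derivatives along $\xi_\pm$. Adding the same inequality for the directions $\pm i\xi_\pm$, we find

$$
\partial_t(u_+-u_-)=D(\nabla^2u_+-\nabla^2u_-)\le-2D\Lambda Cf(1)<\partial_tE(1,t).
$$

This is impossible at the first time of equality, and so Eq. (3.8) is proved.

### D. Relaxation law

We set $\mathbf m_1=\mathbf m_2$, $\mathbf m_3=\mathbf m_4$, and $t=t_0$ in Eq. (3.8), and let $\epsilon\to0$. For every field, every $a>0$, and every $\lambda>0$, we obtain

$$
\boxed{\;\Delta\mu(t)\le2e^{-t/\tau_*},\qquad \tau_*=\frac{2a}{\lambda}\Big(1+\sqrt{\pi A}\,e^{A}\Big),\qquad A=a\sqrt{1+\lambda^{-2}}+\frac32 .\;} \tag{3.12}
$$

Thus $\tau\le\tau_*\ln2$, which proves the upper bound in Eq. (1.1).

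The time $\tau_*$ contains no parameter of the field. The result therefore covers the rotating field of Ref. [3] at all amplitudes and frequencies, including resonance and quasiperiodic precession. It also covers fields that are adjusted to the temperature. For $\lambda^2\ge a\gg1$ the ratio $\tau_*/\tau_0$ is $O(a^2)$, so in this regime no field can increase the relaxation time by more than a power of $a$.

## IV. MODULATED ROTATING FIELD

### A. Averaged equation

To show that the growth of $\tau_*$ at weak damping is real, we take the field of Ref. [3] with a modulated amplitude:

$$
\mathbf B=h(t)\big[\cos(\omega t)\,\mathbf e_x+\rho\sin(\omega t)\,\mathbf e_y\big]+H\mathbf e_z,\qquad h(t)=\frac{d}{dt}\alpha(\Omega t),\qquad \rho=\pm1 . \tag{4.1}
$$

The function $\alpha(\zeta)$ is smooth and satisfies $\alpha(0)=0$ and $\alpha(\zeta+\pi)=-\alpha(\zeta)$. It need not be small. Angular brackets will denote the average over $\zeta=\Omega t$.

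The field $h(t)$ is removed exactly by the change of variables given in the Appendix. We denote the new unit vector by $(X,Y,Z)$ and its azimuth by $\varphi$. Whenever $\alpha=0$, we have $Z=m_z$. The backward operator becomes

$$
\mathcal L=DV^2\nabla^2+(\mathbf b_0+\mathbf b_1)\cdot\nabla ,
$$

where the conformal factor $V$ and the anisotropy drift $\mathbf b_0$ do not depend on $H$ or $\omega$. The remaining drift has the average

$$
\langle\mathbf b_1\rangle\cdot\nabla=\lambda H_e(1-Z^2)\partial_Z-\nu\,\partial_\varphi,\qquad
\lambda H_e+i\nu=\big[(\lambda-i)H+i\rho\omega\big]\big\langle\cosh[(\lambda-i)\alpha]\big\rangle . \tag{4.2}
$$

We assume that the last average is nonzero. Then $H$ and $\rho\omega$ can be chosen to give any real values of $H_e$ and $\nu$.

For functions of $Z$, the average of $\mathcal L$ over $\zeta$ and $\varphi$ is

$$
\bar{\mathcal L}=D\,\Gamma(Z)\,\partial_Z(1-Z^2)\partial_Z+\lambda(1-Z^2)\big[Zk(Z)+H_e\big]\partial_Z . \tag{4.3}
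$$

With the notation $c=\cosh\lambda\alpha$, $s=\sinh\lambda\alpha$, and $v=\sqrt{1+s^2Z^2}$, the coefficients calculated in the Appendix are

$$
\Gamma=\Big\langle\frac{3c^2-v^2}{2}\Big\rangle,\qquad
k=\Big\langle\frac{c\cos2\alpha+v^{-1}\cos^2\alpha-\lambda^{-1}s\sin2\alpha}{c+v}\Big\rangle . \tag{4.4}
$$

The associated effective potential is

$$
F(Z)=2\int_0^Z\frac{Z'k(Z')+H_e}{\Gamma(Z')}\,dZ' . \tag{4.5}
$$

We justify the averaging by the method of corrected test functions [11]. Let $\mathcal H[\Phi]$ stand for either of the expressions

$$
\mathcal L\Phi+g,\qquad \tfrac12\lambda V^2|\nabla\Phi|^2+(\mathbf b_0+\mathbf b_1)\cdot\nabla\Phi , \tag{4.6}
$$

where $g$ is a given smooth function of the position and $\zeta$. We split it as $\mathcal H=\mathcal H_0+\mathbf b_1\cdot\nabla\Phi$. For a smooth function $\Phi_0(Z)$, let $\bar{\mathcal H}$ be the average of $\mathcal H[\Phi_0]$ over $\zeta$ and $\varphi$.

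Choose a smooth $\Phi_1$ such that $\partial_\varphi\Phi_1$ equals $\langle\mathcal H_0[\Phi_0]\rangle$ minus its azimuthal mean. Equation (4.2) then gives

$$
\big\langle\mathcal H[\Phi_0+\Phi_1/\nu]\big\rangle=\bar{\mathcal H}+O(1/\nu).
$$

Next choose a periodic $\Phi_2$ such that $-\partial_\zeta\Phi_2$ equals $\mathcal H[\Phi_0+\Phi_1/\nu]$ minus its mean over $\zeta$. For $\Phi=\Phi_0+\Phi_1/\nu+\Phi_2/\Omega$, the quantity $\partial_t\Phi+\mathcal H[\Phi]$ differs from $\bar{\mathcal H}$ by $O(1/\nu)+O_\nu(1/\Omega)$. Thus, for any $\epsilon>0$, we can take first $\nu$ and then $\Omega$ so large that, uniformly in position and time,

$$
|\Phi-\Phi_0|\le\epsilon,\qquad \big|\partial_t\Phi+\mathcal H[\Phi]-\bar{\mathcal H}\big|\le\epsilon . \tag{4.7}
$$

The second expression in Eq. (4.6) does not contain $a$. In that case, $\nu$ and $\Omega$ can be chosen independently of the temperature.

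### B. Mean residence times and induced magnetization

In this subsection $a$ and $H_e$ are fixed, and we let $\Omega\to\infty$ and then $\nu\to\infty$.

Let $T_\sigma$ be the mean first-passage time from the pole $Z=\sigma=\pm1$ to the circle $Z=0$. We take for $\Phi_0$ the regular solution of $\bar{\mathcal L}\Phi_0=-1$ with $\Phi_0(0)=0$. Dynkin's formula and Eq. (4.7) give $T_\sigma[1+O(\epsilon)]=\Phi_0(\sigma)+O(\epsilon)$. Therefore

$$
T_\sigma\to\frac{2a}{\lambda}\int_0^1dZ\,\frac{e^{-aF(\sigma Z)}}{1-Z^2}\int_Z^1dZ'\,\frac{e^{aF(\sigma Z')}}{\Gamma(Z')} . \tag{4.8}
$$

For $H_e=0$ the residence times are $t_\sigma=2T_\sigma$, as in Ref. [3]. If $k>0$ on $[0,1]$ and $a\gg1$, Laplace's method yields

$$
t_{+1}=t_{-1}\simeq\frac{1}{\lambda k(1)}\sqrt{\frac{\pi\Gamma(0)}{a\,k(0)}}\;e^{aF(1)} . \tag{4.9}
$$

At $\alpha\equiv0$ we have $\Gamma=k=F(1)=1$, and the zero-field result is recovered.

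To find the magnetization, we put $g=m_z$ in Eq. (4.6). The average of $g$ is $Z\langle v^{-1}\cos\alpha\rangle$. The equation $\bar{\mathcal L}\Phi_0=\mu-Z\langle v^{-1}\cos\alpha\rangle$ has a smooth solution on $[-1,1]$ when

$$
\mu=\frac{\int_{-1}^1Z\langle v^{-1}\cos\alpha\rangle\,\Gamma^{-1}e^{aF}dZ}{\int_{-1}^1\Gamma^{-1}e^{aF}dZ} . \tag{4.10}
$$

By Dynkin's formula and Eq. (4.7), the long-time average of the mean of $m_z$ tends to this value.

As a check, take $H=0$ and $h=h_0\cos\Omega t$ with $h_0\ll\Omega$. Equation (4.2) gives $H_e=\rho\omega h_0^2/2\Omega^2$. For $\Omega\gg\omega$ this equals the sum of the effective fields found in Ref. [5] for the two circular components of the field (4.1).

### C. Relaxation time

Equation (4.9) takes the high-frequency limit before the low-temperature one, whereas $K[\mathbf B]$ refers to a fixed field. We now show that the barrier $F(1)$ survives in the latter order of limits. We assume that $H_e=0$ and that $k>0$ on $[0,1]$, so that $F$ is even and increases with $|Z|$.

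Fix a small $\eta>0$, and take $\Phi_0=-(1-\eta)F$ in the second expression (4.6). Then

$$
\bar{\mathcal H}=-\tfrac12\lambda\eta(1-\eta)\,\Gamma\,(1-Z^2)F'^2 .
$$

In the band $\eta\le|Z|\le1-\eta$ this is at most $-2\epsilon$ for some $\epsilon\in(0,\eta)$. We choose $\nu$ and $\Omega$ according to Eq. (4.7). The field is now fixed, and we let $a\to\infty$.

For $\Psi=e^{a\Phi}$ we have

$$
(\partial_t+\mathcal L)\Psi=a\Psi\Big(\partial_t\Phi+\mathcal H[\Phi]+\frac{\lambda}{2a}V^2\nabla^2\Phi\Big).
$$

For large $a$ the right side is at most $-\Psi$ in the band. In the cap $Z>1-\eta$ we have $\Psi\le\Psi_c=e^{-a[(1-\eta)F(1-\eta)-\eta]}$. Hence, everywhere in the region $Z\ge\eta$,

$$
(\partial_t+\mathcal L)\Psi\le-\Psi+C_0a\Psi_c , \tag{4.11}
$$

with a constant $C_0$ that does not depend on $a$.

Let the moment start at $Z=1$, and let $t_e$ be the first time at which $Z=\eta$. Applying Dynkin's formula first to $\Psi$ and then to $e^t\Psi$, we obtain

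$$
\Pr(t_e\le t)\le(1+C_0at)\,e^{-aK_\eta},\qquad K_\eta=(1-\eta)\big[F(1-\eta)-F(\eta)\big]-2\eta ,
$$

$$
\Pr\big(t_e>t,\ Z(t)\le\tfrac34\big)\le(1+C_0a)\exp\Big\{-a\Big[(1-\eta)\big(F(1-\eta)-F(\tfrac34)\big)-2\eta\Big]\Big\}.
$$

For small $\eta$, both probabilities tend to zero uniformly in $t\le e^{aK'}$, for any $K'<K_\eta$. At the times $t=n\pi/\Omega$ in this range $m_z=Z$, so the mean of $m_z$ is at least $\frac34-o(1)$.

The same argument applies to a moment that starts at $Z=-1$. Thus $\Delta\mu\ge1$ at these times, and $K[\mathbf B]\ge K_\eta$. Letting $\eta\to0$, we conclude that

$$
K_{\max}\ge F(1). \tag{4.12}
$$

### D. Pulsed modulation

Let $h(t)$ consist of short pulses of alternating sign and area $2\alpha_0$. Then $\alpha$ stays at $\pm\alpha_0$ for all but a small fraction of the period. As this fraction tends to zero, the averages (4.4) tend uniformly to their values at $\alpha=\alpha_0$. The average in Eq. (4.2) tends to $\cosh[(\lambda-i)\alpha_0]\ne0$. Equation (4.12) therefore applies to this limiting waveform whenever its function $k$ is positive.

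For fixed $\alpha_0$ and $\lambda\to0$, we find

$$
F(1)\to\frac{3\cos^2\alpha_0-1}{2}-\frac{\alpha_0}{2}\sin2\alpha_0 . \tag{4.13}
$$

Weak pulses give $1-\frac52\alpha_0^2$, so they lower the barrier, in line with Refs. [3,5]. In contrast, $\alpha_0=5\pi/6$ gives $\frac58+\frac{5\sqrt3}{24}\pi\approx1.76$.

The reason is that a pulse of area close to $2\pi$ almost restores the orientation but, through the damping, compresses the sphere toward the field direction. In the compressed coordinates the natural precession no longer conserves area. It then acts as an additional friction directed toward both poles, which is the last term of $k$ in Eq. (4.4).

To exploit this term fully, we take $\alpha_0=(n-\frac14)\pi$ with a positive integer $n$, and put $r=\lambda\alpha_0$. Then $k>s/[\lambda(c+v)]>0$. Using $v$ as the integration variable in Eq. (4.5), we get

$$
\lambda F(1)>I(r)\equiv\frac4s\int_1^c\frac{v\,dv}{(c+v)(3c^2-v^2)}\ge\frac{4s}{(c+1)^2(3c^2-1)} . \tag{4.14}
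$$

The last step holds because the integrand increases with $v$.

The derivative of the last expression with respect to $c$ has the sign of $-9c^3+6c^2+7c-2$, which decreases for $c\ge1$. The expression thus has a single maximum. Its values at $r=0.38$ and $r=0.83$ are $0.147\ldots$ and $0.144\ldots$, so it exceeds $1/7$ on the whole interval between them.

For $\lambda<1/7$ the admissible values of $r$ begin below $0.38$ and have spacing $\pi\lambda<0.45$. One of them lies in this interval, and hence $K_{\max}>1/(7\lambda)$. For $\lambda\ge1/7$ the lower bound in Eq. (1.1) is given by zero field. This completes the proof of Eq. (1.1).

The integral in Eq. (4.14) is elementary:

$$
I=\frac{4}{cs}\Big[\frac14\ln\frac{3-\xi^2}{(1+\xi)^2}+\frac{\sqrt3}{2}\,{\rm artanh}\frac{\xi}{\sqrt3}\Big]_{\xi=1/c}^{\xi=1}.
$$

At $c=6/5$ it equals $0.1860\ldots$, which improves the weak-damping constant to

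$$
0.186\le\liminf_{\lambda\to0}\lambda K_{\max}\le\limsup_{\lambda\to0}\lambda K_{\max}\le1 . \tag{4.15}
$$

For example, $\lambda=0.01$ and $n=20$ multiply both barriers by more than 18.

## V. CONCLUSIONS

We have found how much a prescribed uniform field can enhance the thermal stability of a uniaxial nanoparticle. The relaxation law obeys the bound (3.12) for every field, temperature, and damping. In the overdamped limit, the Néel-Brown exponent cannot be increased by any field.

At weak damping the situation is different. A rotating field with a pulsed amplitude, combined with a static axial field, makes both residence times and the relaxation time exponentially longer than in zero field. The barrier grows by a factor of order $1/\lambda$, and no field can improve on this order. For the modulated field we have also obtained the residence times and the induced magnetization in closed quadratures, at arbitrary precession angles.

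The stabilizing fields are much stronger than $H_a$ and much faster than the natural precession. Their use in a real material requires that the model, with constant damping and white noise, remain valid in this regime. We have not determined the exact constant in Eq. (4.15), nor whether $K_{\max}$ equals one above some finite damping. We have also not decided whether an unmodulated rotating field can increase the relaxation time at finite damping; Eq. (3.12) only limits such an increase.

## APPENDIX: MOVING COORDINATE SYSTEM

We define the coordinate $W=(X+iY)/(1+Z)$ by

$$
we^{-i\rho\omega t}=\frac{W+\tanh(\Theta/2)}{1+W\tanh(\Theta/2)},\qquad \Theta=(\lambda-i)\alpha . \tag{A1}
$$

The right side is the flow of the term $(\lambda-i)h(1-w^2)/2$ in the rotating frame, so this term drops out of the equation for $W$. The static field and the rotation of the frame contribute

$$
\dot W=-\big[(\lambda-i)H+i\rho\omega\big]\Big[W\cosh\Theta+\tfrac12(1+W^2)\sinh\Theta\Big].
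$$

This is the drift $\mathbf b_1$. Since $\langle\sinh\Theta\rangle=0$, Eq. (4.2) follows.

The map (A1) is a rotation by the angle $\alpha$ about the $X$ axis, combined with a conformal compression toward this axis. It multiplies lengths by $1/V$, and

$$
V=c+sX,\qquad m_z=\frac{l}{V},\qquad l=Z\cos\alpha+Y\sin\alpha .
$$

The Laplacian and the gradient therefore acquire the factor $V^2$. With $U=m_z^2/2$ and $\varrho^2=1-Z^2$, the anisotropy contributes

$$
\dot Z=V^2\big(\lambda\varrho^2\partial_ZU-\partial_\varphi U\big). \tag{A2}
$$

Denoting the average over $\varphi$ by an overbar, we have

$$
\overline{V^2}=c^2+\frac{s^2\varrho^2}{2}=\frac{3c^2-v^2}{2},\qquad \overline{1/V}=\frac1v,\qquad \overline{Y^2/V}=\frac{\varrho^2}{c+v},
$$

and all terms odd in $Y$ average to zero. From $V^2\partial U=l\,\partial l-l^2\,\partial V/V$ we obtain

$$
\overline{V^2\partial_\varphi U}=s\,\overline{l^2Y/V}=\frac{Z\varrho^2s\sin2\alpha}{c+v},
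$$

$$
\overline{\varrho^2V^2\partial_ZU}=Z\varrho^2\Big(\cos^2\alpha-\frac{\sin^2\alpha}{2}\Big)+Z\,\overline{l^2\Big(1-\frac cV\Big)}
=Z\varrho^2\,\frac{c\cos2\alpha+v^{-1}\cos^2\alpha}{c+v}.
$$

The last step uses $c^2-v^2=s^2\varrho^2$ and $v^2-1=s^2Z^2$. Substituting these averages into Eq. (A2) gives Eqs. (4.3) and (4.4).
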